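\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cc}{\mathfrak{c}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[The generalized Weinstein conjecture and escape orbits]{On the generalized Weinstein conjecture and the number of escape orbits of $b$-Beltrami and $b$-Reeb fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Motions that go to infinity in celestial mechanics are modelled by orbits approaching the critical set $Z$ of a $b$-manifold. Such escape orbits were known to exist in dimension $3$ under genericity assumptions, which we remove. If $Z$ has $N$ components, every nonzero $b$-Beltrami field of every asymptotically exact $b$-metric has at least $4N$ escaping half-orbits, even when it vanishes on $Z$. For every $b$-contact form in dimension $3$ this number is either exactly $4N$ or that of the continuum, and we determine which case occurs. The lower bound holds in all dimensions. We also prove that the Reeb field of any $b^m$-contact form on a closed manifold with $Z\neq\emptyset$ has a set of infinite volume of orbits that tend to $Z$ in both time directions. This settles the generalized Weinstein conjecture, in every dimension, whenever the critical set is nonempty.
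\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Most of the final motions in Chazy's classification for the three-body problem \cite{Chazy} are unbounded. One way to study them is to add an invariant hypersurface at infinity. The symplectic form then acquires a pole, and so does the contact form on suitable energy levels \cite{MO21}. This leads to $b$-contact and $b^m$-contact forms, which have a pole of order $1$ or $m$ along a \emph{critical hypersurface} $Z$ \cite{MO18}. The same structures occur in hydrodynamics. Cardona, Miranda and Peralta-Salas \cite{CMP} extended the Etnyre--Ghrist correspondence \cite{EG} to $b$-manifolds: nonvanishing $b$-Beltrami fields, which are steady flows on manifolds with cylindrical ends, are rescaled Reeb fields of $b$-contact forms.

Throughout, $M$ is a closed connected manifold, $Z\neq\emptyset$ is the regular zero set of a function $z$, the number of components of $Z$ is $N$, and all data are smooth. A $b$-Reeb field need not have periodic orbits in $M\setminus Z$ \cite{MO21}, and the following orbits have been proposed in their place.

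\begin{definition}\label{D:orbits}
Let $X$ be a vector field tangent to $Z$ and let $\gamma:\R\to M\setminus Z$ be an orbit. It is an \emph{escape orbit} if $\gamma(t)$ converges to a point of $Z$ as $t\to+\infty$ or as $t\to-\infty$, and a \emph{singular periodic orbit} if this happens in both directions. It is a \emph{generalized singular periodic orbit} if its $\alpha$- and $\omega$-limit sets are both contained in $Z$.
\end{definition}

The last notion is that of \cite{FMOP24}. It is stronger than the one in \cite{MOP}, where the limit sets only have to meet $Z$.

The singular Weinstein conjecture of Miranda and Oms \cite{MO21} predicted a singular periodic orbit or a periodic orbit off $Z$. With this in view, Miranda, Oms and Peralta-Salas \cite{MOP} proved that, for a \emph{generic} asymptotically exact $b$-metric in dimension $3$, a $b$-Beltrami field that is \emph{not identically zero on $Z$} has a singular periodic orbit or at least $2+b_1(Z)$ escape orbits. They also found orbits with both limit sets meeting $Z$, for asymptotically symmetric fields of asymptotically flat metrics. Together with Fontana-McNally \cite{FMOP23}, they raised the count to at least $2N$ escape orbits, and infinitely many if $b_1(Z)>0$, for generic asymptotically exact metrics and for generic $b$-contact forms in dimension $3$. To our knowledge these are the best bounds available. The same four authors then disproved the singular Weinstein conjecture on $(\mathbb S^3,\mathbb S^2)$, and recorded the following replacement, which they attribute to Polterovich.

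\begin{conjecture}[Generalized Weinstein conjecture, \cite{FMOP24}]\label{conj}
The Reeb field of a closed, possibly singular, contact manifold has a periodic orbit off $Z$ or a generalized singular periodic orbit.
\end{conjecture}

The next example is outside the scope of the generic theory, because its zeros are not isolated. It also shows that the condition $b_1(Z)>0$ does not save the original conjecture.

\begin{example}\label{ex:T3}
On $\T^3$ with coordinates $(x,y,\theta)$ and $Z=\{\sin\theta=0\}$, set
\[
\alpha=f\,dx+(\cos y+\sin y)\frac{d\theta}{\sin\theta},\qquad f=(2+\cos\theta)\cos y .
\]
Then $\alpha\wedge d\alpha=(2+\cos\theta)\,dx\wedge dy\wedge d\theta/\sin\theta$, so $\alpha$ is $b$-contact. Its Reeb field is $X/(2+\cos\theta)$, where
\[
X=(\cos y-\sin y)\,\partial_x-\sin^2\theta\cos y\,\partial_y+(2+\cos\theta)\sin y\sin\theta\,\partial_\theta .
\]
Since $X(\sin y)=-\sin^2\theta\cos^2y$, a periodic orbit off $Z$ would lie in $\{\cos y=0\}$. There $\theta$ is strictly monotone, so no such orbit exists. The zeros of $X$ form the four circles $y\in\{\pi/4,5\pi/4\}$, $\theta\in\{0,\pi\}$, on which the first integral $f$ takes the four distinct values $\pm3/\sqrt2$, $\pm1/\sqrt2$. A singular periodic orbit would therefore have both limits on one circle. This is impossible, because near each circle $|\sin\theta|$ either increases along all orbits off $Z$ or decreases along all of them. By the theorems below, $X$ nevertheless has a continuum of escape orbits and a continuum of generalized singular periodic orbits.
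\end{example}

The purpose of this article is to count escape orbits without any genericity assumption and to prove Conjecture~\ref{conj} when $Z\neq\emptyset$. The count is cleanest for half-orbits. An \emph{escape end} is an orbit in $M\setminus Z$ together with a time direction in which it converges to a point of $Z$. We write $e(X)$ for the number of escape ends and $\cc$ for the cardinality of the continuum. Each escape orbit has one or two escape ends. Hence $e(X)\geq4N$ implies that there are at least $2N$ escape orbits, and at least $4N$ if there is no singular periodic orbit.

\begin{theorem}\label{T:beltrami}
Let $\dim M=3$, let $g$ be any asymptotically exact $b$-metric, and let $X\not\equiv0$ be any $b$-Beltrami field. Then $e(X)\geq 4N$. Moreover, $X$ has a continuum of escape orbits unless every nodal domain of its exceptional Hamiltonian is a disc containing exactly one critical point. The same holds for an arbitrary $b$-metric, provided that $X$ does not vanish identically along any component of $Z$.
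\end{theorem}

If $X$ vanishes along a component of $Z$, the exceptional Hamiltonian is read from the leading Taylor coefficient of $X$; see Section~\ref{SS:beltrami}. The case of general $b$-metrics was left open in \cite[Section 3]{MOP}. For Reeb fields the alternative is sharper, and the lower bound is valid in every dimension.

\begin{theorem}\label{T:reeb}
Let $R$ be the Reeb field of any $b$-contact form on $(M,Z)$.
\begin{enumerate}[label=(\alph*)]
\item If $\dim M=3$, then $e(R)=4N$ when every component of $Z$ is a sphere containing exactly two zeros of $R$, and $e(R)=\cc$ in all other cases. In particular, $e(R)=\cc$ if $b_1(Z)>0$.
\item In any dimension $2n+1\geq3$ we have $e(R)\geq2\cat(Z)\geq4N$. If some odd Betti number of $Z$ is nonzero and the exceptional Hamiltonian is Morse, then $e(R)=\cc$.
\end{enumerate}
\end{theorem}

Here $\cat$ is the Lusternik--Schnirelmann category, normalized so that a point has category $1$.

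As in \cite{MOP,FMOP23}, we look for escape orbits at the critical points of the exceptional Hamiltonian. Those papers need the critical points to be nondegenerate. We use only the eigenvalue normal to $Z$, and show that a zero at which it does not vanish is the limit of exactly two escape ends or of a continuum of them. A topological argument on each nodal domain then replaces the Morse inequalities. When the field vanishes on $Z$, its leading term turns out to be gradient-like instead of Hamiltonian, and the count is the same.

Our second main result concerns the global behaviour of orbits.

\begin{theorem}\label{T:gwc}
The Reeb field of every $b^m$-contact form on $(M,Z)$, for any $m\geq1$ and in any dimension $2n+1\geq3$, has generalized singular periodic orbits. They fill a set of infinite volume in each component of $M\setminus Z$. Every $b$-Beltrami field that is not identically zero on $Z$, for any $b$-metric, also has a set of infinite volume of such orbits.
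\end{theorem}

The plan of starting near an extremum of the exceptional Hamiltonian and then using preservation of volume comes from \cite[Section 4.3]{MOP}, where a symmetry provides a first integral near $Z$. We replace that first integral by a Lyapunov function which always exists, and we control the other half of the orbit with the classical capture theorem of Schwarzschild and Hopf.

\subsection*{Organization of the article}
Section~\ref{S:prelim} fixes the notation for $b$-contact forms and $b$-Beltrami fields and recalls two classical lemmas. Theorems~\ref{T:beltrami} and~\ref{T:reeb} are proved in Section~\ref{S:escape}, and Theorem~\ref{T:gwc} in Section~\ref{S:gspo}. Section~\ref{S:final} describes what remains open.

\section{Preliminaries}\label{S:prelim}

The material in this section is known or standard. We include the proofs that are short, since we need some statements in greater generality than is usual.

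\subsection{Review of $b$-contact manifolds}

Fix a collar $Z\times(-\epsilon,\epsilon)$ whose second coordinate is $z$, and an integer $m\geq1$, which is omitted from the notation when $m=1$. A \emph{$b^m$-vector field} and a \emph{$b^m$-form} of degree one are smooth on $M\setminus Z$ and are written in the collar as
\begin{equation}\label{E:split}
X=Y+a\,z^m\partial_z,\qquad \alpha=u\,\frac{dz}{z^m}+\beta ,
\end{equation}
where $Y,a,u,\beta$ are smooth, $dz(Y)=0$ and $\beta(\partial_z)=0$. The field $X$ is complete, leaves $Z$ invariant and restricts to $Y$ on $Z$. If $d_Z$ denotes the differential along the slices $Z\times\{z\}$, then
\begin{equation}\label{E:dalpha}
d\alpha=(d_Zu-z^m\partial_z\beta)\wedge\frac{dz}{z^m}+d_Z\beta .
\end{equation}
Suppose that $\iota_Xd\alpha=0$. The coefficient of $dz/z^m$ in this equation gives $Y(u)=z^m(\partial_z\beta)(Y)$, so that
\begin{equation}\label{E:drift}
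X(u)=z^m\big((\partial_z\beta)(Y)+a\,\partial_zu\big)
\end{equation}
in the collar. Restricting the whole equation to $Z$ gives
\begin{equation}\label{E:onZ}
Y(u)=0,\qquad \iota_Yd\beta=a\,du\qquad\text{on }Z .
\end{equation}

Let $\dim M=2n+1\geq3$. The form $\alpha$ is \emph{$b^m$-contact} if it is contact on $M\setminus Z$ and $z^m\alpha\wedge(d\alpha)^n$ extends to a volume form on $M$. By \eqref{E:dalpha}, the condition along $Z$ says that
\[
\Theta:=u\,(d\beta)^n+n\,\beta\wedge du\wedge(d\beta)^{n-1}
\]
is a volume form on $Z$. The \emph{Reeb field} is the $b^m$-vector field $R$ with $\iota_Rd\alpha=0$ and $\alpha(R)=1$. It preserves $\alpha\wedge(d\alpha)^n$. Following \cite{MOP}, we call $-u|_Z$ the \emph{exceptional Hamiltonian}. Its sign plays no role here, and we work with $u$.

\begin{lemma}[cf.\ \cite{MO18,MO21}]\label{L:contact}
Let $\alpha$ be $b^m$-contact, let $R=Y+az^m\partial_z$, and let $S$ be a component of $Z$. Then $u|_S$ takes both signs and has $0$ as a regular value. The zeros of $Y$ on $S$ are the critical points of $u|_S$, and $a=1/u$ at these points.
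\end{lemma}

\begin{proof}
As $\Theta$ does not vanish, $du\neq0$ wherever $u=0$. If $u$ had no zero on $S$, then $(d(\beta/u))^n=\Theta/u^{n+1}$ would be an exact volume form on the closed manifold $S$. So $u$ has a zero, and it changes sign there. If $p$ is a critical point of $u|_S$, then $z^m\partial_z$ lies in the kernel of $d\alpha$ at $p$ by \eqref{E:dalpha}. Hence $Y(p)=0$ and $a(p)u(p)=1$. Conversely, if $Y(p)=0$ then $a(p)u(p)=1$, and \eqref{E:onZ} shows that $p$ is critical.
\end{proof}

\subsection{$b$-Beltrami vector fields}\label{SS:beltrami}

Let $\dim M=3$ and $m=1$. The $b$-vector fields are the sections of a vector bundle ${}^bTM$, and a \emph{$b$-metric} $g$ is a metric on this bundle \cite{Melrose}. We assume that ${}^bTM$ is oriented and write $\mu$ for the $b$-volume form of $g$. In the collar $\mu=\omega\wedge dz/z$, where $\omega$ restricts to an area form on $Z$, which we use to orient $Z$. The metric is \emph{asymptotically exact} if the collar can be chosen so that
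\[
g=\frac{dz^2}{z^2}+h
\]
there, with $h$ a Riemannian metric on $Z$. In that case we always use this collar, and $\omega$ is the area form of $h$.

A $b$-vector field $X$ is \emph{$b$-Beltrami} if $\curl X=\lambda X$ for a constant $\lambda\neq0$, that is,
\begin{equation}\label{E:beltrami}
d\alpha=\lambda\,\iota_X\mu,\qquad \alpha:=g(X,\cdot).
\end{equation}
Such a field preserves $\mu$ and satisfies $\iota_Xd\alpha=0$. It is allowed to have zeros as a section of ${}^bTM$.

The \emph{order} of $X$ along a component $S$ of $Z$ is the supremum $k$ of the integers $j\geq0$ for which $z^{-j}X$ is a smooth section of ${}^bTM$ near $S$. If $k$ is finite we write, near $S$,
\begin{equation}\label{E:leading}
X':=z^{-k}X=Y+a\,z\partial_z,\qquad g(X',\cdot)=u\,\frac{dz}{z}+\beta ,
\end{equation}
and call $-u|_S$ the exceptional Hamiltonian on $S$. For $k=0$ this is the function used in \cite{MOP}. A \emph{nodal domain} is a connected component of $Z\cap\{u\neq0\}$. From now on, critical points of $u$ are always those of $u|_Z$.

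\subsection{Two classical lemmas}

The first lemma is the Lyapunov--Perron construction of stable leaves; see \cite[Chapter X]{Hartman}. For a real $d\times d$ matrix $A$, write $\R^d=E^s\oplus E^c$ for the invariant splitting in which the eigenvalues have negative real part on $E^s$ and nonnegative real part on $E^c$. Let $P$ be the projection onto $E^s$ along $E^c$.

\begin{lemma}\label{L:perron}
There are constants $\kappa,K,\ell>0$ with the following property. Let $F:\R^d\to\R^d$ be $\ell$-Lipschitz and let $q:[0,\infty)\to\R^d$ solve $\dot x=Ax+F(x)$. For every $v\in E^s$ there is exactly one solution $q_v$ such that
\[
\sup_{t\geq0}e^{\kappa t}|q_v(t)-q(t)|<\infty\qquad\text{and}\qquad P\big(q_v(0)-q(0)\big)=v .
\]
It satisfies $|q_v(t)-q(t)|\leq2K|v|e^{-\kappa t}$.
\end{lemma}

\begin{proof}
Choose $\kappa,K$ with $|e^{tA}P|\leq Ke^{-2\kappa t}$ and $|e^{-tA}(1-P)|\leq Ke^{\kappa t/2}$ for $t\geq0$. For continuous $\xi$, put $\|\xi\|=\sup_{t\geq0}e^{\kappa t}|\xi(t)|$ and $G_\xi=F(q+\xi)-F(q)$. By variation of constants, $q+\xi$ is a solution with the two required properties if and only if $\|\xi\|<\infty$ and
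\[
\xi(t)=e^{tA}v+\int_0^te^{(t-s)A}PG_\xi(s)\,ds-\int_t^\infty e^{(t-s)A}(1-P)G_\xi(s)\,ds .
\]
As a map of $\xi$, the right-hand side has Lipschitz constant at most $3K\ell/\kappa$ for $\|\cdot\|$, and its value at $\xi=0$ has norm at most $K|v|$. Take $\ell=\kappa/(6K)$ and apply the contraction principle.
\end{proof}

The second is the capture theorem, which goes back to Schwarzschild and Hopf \cite{Hopf}.

\begin{lemma}\label{L:hopf}
Let $\varphi_t$ be a smooth flow on a manifold $W$ that preserves a smooth volume $\mu$. For almost every $x\in W$, if $\varphi_t(x)$ eventually leaves every compact set as $t\to-\infty$, then it also does so as $t\to+\infty$.
\end{lemma}

\begin{proof}
Let $T=\varphi_1$. For a compact set $K$, let $B$ be the set of $x\in K$ with $T^{-j}x\notin K$ for all $j\geq1$. The sets $T^jB$, $j\geq0$, are pairwise disjoint, so
\[
\sum_{j\geq0}\mu(B\cap T^{-j}K)=\sum_{j\geq0}\mu(T^jB\cap K)\leq\mu(K)<\infty .
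\]
By the Borel--Cantelli lemma, the set $B_\infty(K)$ of $x\in B$ with $T^jx\in K$ for infinitely many $j\geq0$ is null.

Let $K_1\subset K_2\subset\cdots$ be compact sets whose interiors cover $W$. Suppose that the orbit of $x$ leaves every compact set in the past but not in the future. For some $i$, the set $\{j\in\mathbb Z:T^jx\in K_i\}$ is unbounded above and has a least element $j_0$. Then $x\in T^{-j_0}B_\infty(K_i)$. There are only countably many such sets, and all are null.
\end{proof}

\section{Unconditional existence of escape orbits}\label{S:escape}

Theorem~\ref{T:beltrami} and Theorem~\ref{T:reeb}(a) are both contained in the following statement, which counts the escape ends on each nodal domain.

\begin{theorem}[First main theorem]\label{T:main1}
Let $\dim M=3$ and let $X$ be one of the following:
\begin{enumerate}[label=(\Alph*)]
\item a $b$-Beltrami field $X\not\equiv0$ of an asymptotically exact $b$-metric;
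\item a $b$-Beltrami field of an arbitrary $b$-metric that does not vanish identically along any component of $Z$;
\item the Reeb field of a $b$-contact form.
\end{enumerate}
Then $u$ is defined and takes both signs on each component of $Z$. Let $\Omega$ be a nodal domain. If $\Omega$ contains exactly one critical point, then it is a disc and exactly two escape ends have their limit in $\Omega$. Otherwise a continuum of escape ends have their limit in $\Omega$. In particular $e(X)\geq2\nu\geq4N$, where $\nu$ is the number of nodal domains.

If $0$ is a regular value of $u|_Z$, as it always is in case (C), then $e(X)=4N$ when every component of $Z$ is a sphere with exactly two critical points, and $e(X)=\cc$ otherwise.
\end{theorem}

\begin{remark}
By Uhlenbeck's theorem \cite{Uhlenbeck}, for a generic metric $h$ all nonconstant Laplace eigenfunctions have $0$ as a regular value. In view of Proposition~\ref{P:leading} below, the last part of the theorem thus gives back the generic bounds of \cite{MOP,FMOP23}. Case (B) is proved one component at a time, so components along which $X$ vanishes may be discarded from the lower bound. Its proof also applies to data of class $C^2$, and to an arbitrary $b$-volume form $\mu$ in \eqref{E:beltrami}.
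\end{remark}

\subsection{The leading term of a $b$-Beltrami field}

We use the unique continuation theorem of Aronszajn, Krzywicki and Szarski \cite{AKS}: a smooth form $\alpha$ on a connected Riemannian manifold that satisfies $|d\alpha|+|d^*\alpha|\leq C|\alpha|$ and vanishes on a nonempty open set is identically zero.

\begin{lemma}\label{L:finite}
In case (A), the order of $X$ along every component of $Z$ is finite.
\end{lemma}

\begin{proof}
On $M\setminus Z$ we have $d\alpha=\lambda*\alpha$. Hence $d^*\alpha=0$, and $\alpha$ is an eigenform of the Hodge Laplacian with eigenvalue $\lambda^2$. Suppose that the order along $S$ is infinite. In the variable $\tau=\log|z|$, each side of the collar of $S$ is a half-cylinder with metric $d\tau^2+h$. Write $\alpha=\alpha_0\,d\tau+\alpha_1$ there, with $\alpha_1(\partial_\tau)=0$. The Hodge Laplacian acts on $\alpha_0$ and on $\alpha_1$ as $-\partial_\tau^2$ plus the Hodge Laplacian of $(S,h)$.

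Let $c(\tau)$ be the $L^2(S)$ product of $\alpha_0$ or $\alpha_1$ with an eigenform on $S$ of the same degree, with eigenvalue $\sigma$. Then $c''=(\sigma-\lambda^2)c$, and $c=O(e^{j\tau})$ as $\tau\to-\infty$ for every $j$. This forces $c\equiv0$, so $\alpha$ vanishes on the collar of $S$. By unique continuation it vanishes on the components of $M\setminus Z$ adjacent to $S$. The order of $X$ is then infinite along every component of $Z$ that bounds one of them, and the argument can be repeated. As $M$ is connected, we get $X\equiv0$, a contradiction.
\end{proof}

For $k=0$ and an asymptotically exact metric, the next proposition is due to \cite{MOP}.

\begin{proposition}\label{P:leading}
In cases (A) and (B), let $k$ be the order of $X$ along a component $S$, and use the notation \eqref{E:leading}. Then, on $S$:
\begin{enumerate}[label=(\roman*)]
\item the zeros of $Y$ are the critical points of $u$, and at these points $a$ is a positive multiple of $u$;
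\item $Y(u)=0$ if $k=0$, and $Y(u)=k\,h(Y,Y)$ if $k\geq1$;
\item $u$ takes both signs.
\end{enumerate}
In case (A) we have moreover $-\Delta_hu=(\lambda^2+k^2)u$.
\end{proposition}

\begin{proof}
Apply \eqref{E:dalpha} to $\alpha=z^k(u\,dz/z+\beta)$, divide \eqref{E:beltrami} by $z^k$ and set $z=0$. Since $\iota_{X'}\mu=\iota_Y\omega\wedge dz/z+a\,\omega$, we obtain on $S$
\begin{equation}\label{E:boundary}
du=\lambda\,\iota_Y\omega+k\beta,\qquad d\beta=\lambda a\,\omega .
\end{equation}

\emph{Case (A).} Here $a=u$, $\beta=h(Y,\cdot)$ and $\iota_Y\omega=*\beta$, where $*$ is now the Hodge star of $h$. Thus $du=k\beta+\lambda*\beta$. Evaluating on $Y$ gives (ii), and the identity $|du|^2=(k^2+\lambda^2)|Y|^2$ gives (i). Differentiating, we find $d*\beta=-ku\,\omega$. Therefore
\[
d*du=k\,d*\beta-\lambda\,d\beta=-(k^2+\lambda^2)u\,\omega ,
\]
which is the eigenvalue equation. If $u$ vanished identically on $S$, so would $a$ and $Y$, contrary to the definition of $k$. As $u$ has zero mean, (iii) follows.

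\emph{Case (B).} Here $k=0$ and $du=\lambda\iota_Y\omega$. This gives (ii) and the first half of (i). At a zero of $Y$ we have $u=g(X,z\partial_z)=a\,g(z\partial_z,z\partial_z)$, which is the second half.

Suppose that (iii) fails. Replacing $X$ by $-X$ if necessary, assume $u\geq0$ on $S$. Every zero of $u$ is then a critical point, so $Y$ and $a$ vanish there by (i). From \eqref{E:boundary} and $\beta\wedge\iota_Y\omega=\beta(Y)\omega$ we get
\[
u\,d\beta+\beta\wedge du=\lambda\big(au+\beta(Y)\big)\omega=\lambda|X|^2\omega .
\]
Hence, for $0<\eta\leq1$,
\[
d\Big(\frac{\beta}{u+\eta}\Big)=\lambda\,\frac{|X|^2+\eta a}{(u+\eta)^2}\,\omega .
\]
Put
\[
I_\eta=\int_S\frac{|X|^2}{(u+\eta)^2}\,\omega,\qquad J_\eta=\int_{S\cap\{u>0\}}\frac{\eta^2}{(u+\eta)^2}\,\omega .
\]
We have $|a|\leq C|X|$ for a constant $C$, and $a=0$ where $u=0$. Stokes' theorem and the Cauchy--Schwarz inequality then give $I_\eta\leq C(I_\eta J_\eta)^{1/2}$, that is, $I_\eta\leq C^2J_\eta$. By dominated convergence $J_\eta\to0$ as $\eta\to0$. But $I_\eta\geq(1+\max_Su)^{-2}\int_S|X|^2\omega>0$, a contradiction.
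\end{proof}

\subsection{Escape orbits at a possibly degenerate zero}

The following proposition holds in any dimension and assumes nothing about the linearization of $Y$.

\begin{proposition}\label{P:local}
Let $X=Y+az\partial_z$ be a $b$-vector field near a point $p\in Z$ with $Y(p)=0$ and $a(p)<0$. If some nonconstant orbit in $Z$ converges to $p$ as $t\to+\infty$, then a continuum of escape ends have limit $p$. Otherwise exactly two do, one on each side of $Z$. If $a(p)>0$, the same holds with $t\to-\infty$.
\end{proposition}

\begin{proof}
The last sentence follows by reversing time. Take coordinates centred at $p$, one of which is $z$, and let $A=DX(p)$. From $X(z)=az$ we get $z\circ A=a(p)z$. The map $A-a(p)$ is invertible on $E^c$, so the linear function $z$ vanishes on $E^c$. Consequently it does not vanish identically on $E^s$.

After cutting off the nonlinear part, $X$ agrees on a small ball $B_r$ with a field $Ax+F(x)$ as in Lemma~\ref{L:perron}. We may assume $a<0$ on $B_r$. Put $\delta=r/(2+2K)$. If $q$ is a forward orbit in $B_\delta$ converging to $p$, and $v\in E^s$ has $|v|\leq\delta$, then $q_v$ stays in $B_r$. So $q_v$ is an orbit of $X$, it converges to $p$, and
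\begin{equation}\label{E:height}
z(q_v(0))=z(q(0))+z(v).
\end{equation}
Along orbits in $B_r\setminus Z$ the function $|z|$ strictly decreases. Hence none of them converges to $p$ in backward time. For the same reason, two distinct points of a slice $\{z=c\}$, $c\neq0$, whose forward orbits stay in $B_r$ lie on distinct orbits.

Suppose first that a nonconstant orbit $q$ in $Z$ converges to $p$. We may assume $q([0,\infty))\subset B_\delta$. Fix $v\in E^s$ with $|v|\leq\delta$ and $z(v)\neq0$. For $s\geq0$ let $q^s(t)=q(t+s)$ and $x_s=(q^s)_v(0)$. By \eqref{E:height}, all the points $x_s$ lie on the slice $\{z=z(v)\}$, and their orbits converge to $p$. If $x_s=x_{s'}$, then $e^{\kappa t}|q^s(t)-q^{s'}(t)|$ is bounded and $P(q^s(0)-q^{s'}(0))=0$. The uniqueness in Lemma~\ref{L:perron}, for the zero vector, gives $q^s=q^{s'}$. Since $q$ is not periodic, $s=s'$. We have found a continuum of escape ends.

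Suppose now that there is no such orbit. Write $p_v$ for the solutions associated with the constant orbit $p$. If $v\in E^s$ had $0<|v|\leq\delta$ and $z(v)=0$, then $p_v$ would be a nonconstant orbit in $Z$ converging to $p$. So $z:E^s\to\R$ is an isomorphism, and by \eqref{E:height} the orbits $p_v$ provide an escape end on each side of $Z$.

Let $\gamma$ be any orbit off $Z$ converging to $p$. After a large enough shift of time, $\gamma([0,\infty))\subset B_\delta$, and the vector $v\in E^s$ with $z(v)=-z(\gamma(0))$ has $|v|\leq\delta$. By \eqref{E:height}, $\gamma_v$ lies in $Z$. It converges to $p$, so it is constant. Thus $e^{\kappa t}|\gamma(t)|$ is bounded and $P\gamma(0)=-v$, which means $\gamma=p_{-v}$. In particular $\gamma$ is determined by the number $z(\gamma(0))$. Two orbits converging to $p$ from the same side can be shifted so that these numbers agree, and so they coincide.
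\end{proof}

\subsection{A topological lemma on nodal domains}

Here ``countable'' includes ``finite''. We use two standard facts. A nonempty connected countable subset of a surface is a point. The complement of a closed countable set in a connected surface is connected and dense.

\begin{lemma}\label{L:nodal}
Let $u$ be a smooth function taking both signs on a closed connected oriented surface $S$. Let $\Omega$ be a component of $\{u>0\}$ and $C$ the set of critical points in $\Omega$. Let $Y$ be a vector field on $S$ whose set of zeros in $\Omega$ is $C$, and assume that
\[
\text{either}\quad Y(u)=0\ \text{ on }\Omega,\qquad\text{or}\quad Y(u)>0\ \text{ on }\Omega\setminus C .
\]
Then the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $C$ is countable, and no nonconstant orbit of $Y$ converges to a point of $C$ as $t\to-\infty$;
\item $C$ is a single point.
\end{enumerate}
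When they hold, $\Omega$ is an open disc.
\end{lemma}

\begin{proof}
For $c>0$ the set $\Omega\cap\{u\geq c\}$ is compact, so $u$ attains a maximum $u_0$ on $\Omega$. If $C=\{p\}$, then $u<u_0=u(p)$ on $\Omega\setminus\{p\}$. As $u$ does not increase in backward time in $\Omega$, (ii) implies (i). Assume now (i).

\emph{First case: $Y(u)=0$.} A nonconstant orbit in $\Omega$ is a component of a one-dimensional manifold $(\Omega\cap\{u=c\})\setminus C$. If it were not periodic, it would be a properly embedded line in this manifold. Its $\alpha$-limit set would then be a nonempty connected subset of $C$, hence a point, contrary to (i). So all orbits in $\Omega\setminus C$ are periodic.

Each of them is a regular level circle of $u$, and has arbitrarily small neighbourhoods $\mathbb S^1\times I$ on which $u$ is the second coordinate. The orbit space of $\Omega\setminus C$ is therefore a Hausdorff one-dimensional manifold, on which $u$ induces a local homeomorphism to $\R$. This manifold is connected, so the induced map is a homeomorphism onto an open interval. Since $\Omega\setminus C$ is dense in $\Omega$, the interval is $(0,u_0)$. Thus $\Omega\setminus C\cong\mathbb S^1\times(0,u_0)$, with $u$ as second coordinate.

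The sets $\mathbb S^1\times[c,c']$, $0<c<c'<u_0$, are compact, so $\Omega\setminus C$ cannot accumulate at a point of $C$ where $u<u_0$. By density, $C=\Omega\cap\{u=u_0\}$. For $0<c<u_0$ the compact set $\Omega\cap\{u\geq c\}$ is then the closure of $\mathbb S^1\times[c,u_0)$, so it is connected. The nested intersection of these sets is $C$, which is therefore connected, hence a point. Finally, $\Omega$ is an open annulus with one end compactified by this point, that is, a disc.

\emph{Second case: $Y(u)>0$ on $\Omega\setminus C$.} A half-orbit contained in a compact subset of $\Omega$ has a connected limit set contained in $C$, so it converges to a point of $C$. This applies to every forward orbit in $\Omega$, and defines a surjective map $\pi:\Omega\to C$.

We claim that every $p\in C$ is Lyapunov stable. As $C$ is countable, there are arbitrarily small closed discs $D\subset\Omega$ centred at $p$ with $\partial D\cap C=\emptyset$. Suppose that there are points $x_j\to p$ whose forward orbits reach $\partial D$, for the first time at $y_j$. The times needed tend to infinity because $Y(p)=0$. So an accumulation point $y\in\partial D$ of the $y_j$ has its whole backward orbit in $D$. That orbit is nonconstant and converges to a point of $C$, contrary to (i). This proves the claim.

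Lyapunov stability and the continuity of the flow imply that $\pi$ is continuous. Hence $C$ is connected, and so it is a point. To see that $\Omega$ is a disc, apply the first case to a Hamiltonian vector field of $u$.
\end{proof}

\subsection{Counting the escape ends}

\begin{proof}[Proof of Theorem~\ref{T:main1}]
Let $S$ be a component of $Z$. In case (C) put $X'=X$. In the other cases let $X'$ be the field \eqref{E:leading}, which exists by Lemma~\ref{L:finite} or by hypothesis. Near $S$ and off $S$, the fields $X$ and $X'$ have the same unparametrized orbits, and neither reaches $S$ in finite time. They therefore have the same number of escape ends with any given limit in $S$, and such a limit is a zero of $Y$.

By Proposition~\ref{P:leading} in cases (A) and (B), and by Lemma~\ref{L:contact} and \eqref{E:onZ} in case (C), the function $u$ takes both signs on $S$. By the same results, the zeros of $Y$ are the critical points of $u$, the function $a$ has the sign of $u$ at these points, and $Y$ satisfies the hypothesis of Lemma~\ref{L:nodal}.

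Let $\Omega\subset S$ be a nodal domain and $C$ its set of critical points. Replacing $X'$ by $-X'$, and hence $(u,a,Y)$ by $(-u,-a,-Y)$, we may assume $u>0$ on $\Omega$. Then $a>0$ on $C$. If $C$ is a single point, Lemma~\ref{L:nodal} and Proposition~\ref{P:local} show that $\Omega$ is a disc and that exactly two escape ends have their limit in it. Otherwise condition (i) of Lemma~\ref{L:nodal} fails, in one of two ways.
\begin{itemize}
\item The set $C$ is uncountable. Being closed in $\Omega$, it has cardinality $\cc$. By Proposition~\ref{P:local}, each of its points is the limit of an escape end.
\item A nonconstant orbit in $S$ converges to some $p\in C$ as $t\to-\infty$. By Proposition~\ref{P:local}, $p$ is the limit of a continuum of escape ends.
\end{itemize}
Each component of $Z$ contains at least two nodal domains, so $e(X)\geq2\nu\geq4N$.

Finally, let $0$ be a regular value. Then $Y\neq0$ on $Z\cap\{u=0\}$, so every escape end has its limit in a nodal domain. If $e(X)\neq\cc$, every nodal domain is a disc with one critical point. Its closure is a compact surface with boundary, hence a closed disc, and it shares its boundary circle with a nodal domain of the opposite sign. So every component of $Z$ is a sphere with exactly two critical points. Conversely, on such a component the critical points are the maximum and the minimum of $u$. There are then two nodal domains, each with one critical point, and the component contributes exactly four escape ends.
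\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:reeb}(b)]
By Lemma~\ref{L:contact}, Proposition~\ref{P:local} applies at every critical point of $u$, and gives at least two escape ends there. By the Lusternik--Schnirelmann theorem \cite{CLOT}, there are at least $\cat(Z)\geq2N$ critical points.

If $u$ is Morse and an odd Betti number of $Z$ is nonzero, the Morse inequalities give a critical point $p$ of odd index. Let $L$ be the linearization of $Y|_Z$ at $p$. Linearizing \eqref{E:onZ} gives
\[
d\beta_p(Lv,w)=a(p)\Hess_pu(v,w),\qquad v,w\in T_pZ .
\]
The form $d\beta_p$ is nondegenerate because $\Theta_p=u(p)(d\beta_p)^n\neq0$, so its matrix has positive determinant. As $\dim Z$ is even, $\det L$ has the sign of $\det\Hess_pu$, which is negative. Hence $L$ has a positive and a negative real eigenvalue. By the stable manifold theorem, nonconstant orbits in $Z$ converge to $p$ in each time direction. Proposition~\ref{P:local} gives $e(R)=\cc$.
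\end{proof}

\begin{example}\label{ex:sharp}
Let $-\Delta_hu=\lambda^2u$ on a closed oriented surface $(S,h)$, with $\lambda\neq0$, and define $Y$ by $\lambda\iota_Y\omega=du$. On $S\times\mathbb S^1$ with $Z=\{\sin\theta=0\}$, the field $X=Y+u\sin\theta\,\partial_\theta$ is $b$-Beltrami for the asymptotically exact metric $h+d\theta^2/\sin^2\theta$. Here $N=2$, the function $u$ is a first integral, and $\theta$ is constant along the orbits on which $u=0$. If each nodal domain contains a single critical point $p$, the escape orbits are therefore exactly the arcs $\{p\}\times(0,\pi)$ and $\{p\}\times(\pi,2\pi)$.

For the height function on the round sphere we get $2N$ escape orbits and $e(X)=4N$, so both bounds are attained. For $u=\sin x\sin y$ on the flat torus we get exactly eight escape orbits, although $b_1(Z)>0$. Thus the last part of Theorem~\ref{T:main1} is false without the assumption that $0$ is a regular value.
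\end{example}

\section{Generalized singular periodic orbits}\label{S:gspo}

We now prove Theorem~\ref{T:gwc} in the following more precise form.

\begin{theorem}[Second main theorem]\label{T:main2}
Let $S$ be a component of $Z$. Let $X$ be the Reeb field of a $b^m$-contact form in dimension $2n+1\geq3$, or a $b$-Beltrami field of an arbitrary $b$-metric that does not vanish identically along $S$. Then on each side of $S$ there is an open set of infinite volume, almost every point of which lies on a generalized singular periodic orbit.
\end{theorem}

The volume is $|\alpha\wedge(d\alpha)^n|$ in the first case and $|\mu|$ in the second. Since $M$ is connected, every component of $M\setminus Z$ contains one side of the collar of some $S$, so Theorem~\ref{T:gwc} follows.

\subsection{A preliminary trapping lemma}

In general $u$ is not a first integral off $Z$. However, \eqref{E:drift} shows that wherever $a$ is bounded away from zero, $u$ changes no faster than a multiple of $z$.

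\begin{lemma}\label{L:trap}
Let $X=Y+az^m\partial_z$ be a $b^m$-vector field, and let $u$ be a smooth function on the collar of $S$ with $X(u)=O(|z|^m)$. Assume that $a>0$ at every maximum point of $u|_S$. Then there is a nonempty open set $D\subset S$ and a number $\epsilon_1>0$ such that $z\to0$ as $t\to-\infty$ along every orbit starting in $D\times(0,\epsilon_1)$.
\end{lemma}

\begin{proof}
By compactness there are constants $c<\max_Su$ and $\epsilon_0,a_0,C>0$ such that
\[
a\geq a_0\quad\text{and}\quad|X(u)|\leq Cz^m\qquad\text{on }\{u\geq c,\ 0\leq z\leq\epsilon_0\}.
\]
Choose $\Lambda>C/a_0$, and let $U$ be the subset of the collar of $S$ given by
\[
U=\{0<z<\epsilon_0,\ u-\Lambda z>c\}.
\]
On $U$ we have
\[
X(z)\geq a_0z^m>0,\qquad X(u-\Lambda z)\leq(C-\Lambda a_0)z^m<0 .
\]
In backward time, therefore, $z$ decreases and $u-\Lambda z$ increases. As $S$ is invariant, an orbit starting in $U$ stays in $U$ for all negative times. The first inequality then forces $z\to0$. Finally, $U$ contains $D\times(0,\epsilon_1)$ if $D$ is a small neighbourhood of a maximum point of $u|_S$ and $\epsilon_1$ is small.
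\end{proof}

\subsection{Proof of the generalized Weinstein conjecture}

\begin{proof}[Proof of Theorem~\ref{T:main2}]
Write $X$ and $\alpha$ as in \eqref{E:split}, with $m=1$ and $\alpha=g(X,\cdot)$ in the Beltrami case. In both cases $\iota_Xd\alpha=0$, so $X(u)=O(|z|^m)$ by \eqref{E:drift}. By Lemma~\ref{L:contact} or Proposition~\ref{P:leading}, the maximum of $u|_S$ is positive and $a>0$ wherever it is attained. Lemma~\ref{L:trap} gives an open set $V=D\times(0,\epsilon_1)$ whose orbits tend to $S$ as $t\to-\infty$. Its volume is infinite, because $z^{-m}$ is not integrable at $0$.

The flow on $M\setminus Z$ is complete and preserves a smooth volume. Since $M$ is compact, an orbit eventually leaves every compact subset of $M\setminus Z$ in a given time direction if and only if the corresponding limit set is contained in $Z$. By Lemma~\ref{L:hopf}, the orbit of almost every point of $V$ also has its $\omega$-limit set in $Z$. It is then a generalized singular periodic orbit.

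For the other side of $S$, use the coordinate $w=-z$, for which $X(w)=(-1)^{m+1}aw^m$. The same argument, with the same function $u$, applies to the field $(-1)^{m+1}X$. This field has the same generalized singular periodic orbits as $X$.
\end{proof}

\begin{remark}
The first alternative of Conjecture~\ref{conj}, a periodic orbit off $Z$, is thus never needed when $Z\neq\emptyset$. Example~\ref{ex:T3} and the counterexample of \cite{FMOP24} show that the limit sets in Theorem~\ref{T:main2} cannot be required to be points.
\end{remark}

\section{Concluding remarks and open problems}\label{S:final}

For $Z=\emptyset$, Conjecture~\ref{conj} is the classical Weinstein conjecture, about which our arguments say nothing. They depend on the infinite volume of the ends of $M\setminus Z$. The compactness of $M$ is also used. On a noncompact energy level, such as those of the restricted three-body problem considered in \cite{MO21}, Lemma~\ref{L:hopf} only shows that almost every incoming orbit leaves every compact set, possibly through an end other than $Z$.

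Several questions about the count remain. For $m\geq2$ the eigenvalue normal to $Z$ vanishes, so Proposition~\ref{P:local} does not apply, and we have not counted escape orbits in that case. In dimension at least $5$, we do not know whether the Morse assumption can be removed from the second part of Theorem~\ref{T:reeb}(b). For $b$-Beltrami fields whose nodal set is singular, we obtain the bound $2\nu$ but no bound that grows with the genus of $Z$. For those that vanish identically on $Z$, we obtain escape orbits when the metric is asymptotically exact, but no generalized singular periodic orbits.

Finally, the counterexamples to the singular Weinstein conjecture in \cite{FMOP24} and in Example~\ref{ex:T3} have spheres and tori as critical sets. It would be interesting to know whether a component of $Z$ of genus at least two forces a singular periodic orbit or a periodic orbit off $Z$.

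\end{document}
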